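\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ul}{{\mathcal L}}
\newcommand{\conf}{{\mathcal C}}
\newcommand{\sconf}{{\mathcal S}{\mathcal C}}
\newcommand{\Euc}{\mathrm{Euc}}

\begin{document}

\title{Semiconfiguration Spaces from a Single Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of King's description of the sets that $n$ points
of a planar linkage can trace out. One grid of rods, with some extra
bars, takes the place of the usual assembly of mechanisms.
The only result quoted is the Tarski--Seidenberg theorem.
\end{abstract}

\maketitle

\section{Linkages}

Hinge some rods together, pin a few of the hinges to the plane, and mark
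$n$ hinges. As the device is laid out in all possible ways, the marked
hinges sweep out a subset of $\C^n$. Which subsets arise? The question
goes back to Kempe \cite{Ke}. King \cite{K} answered it, building on
work of Kapovich and Millson \cite{KM}: apart from the effects of rigid
motions, one gets exactly the compact semialgebraic sets. The purpose of
this paper is to prove King's theorem with much less machinery.

A \emph{linkage} $\ul$ is a finite graph without loops or multiple
edges, with a positive length given for each edge, and with a position
in $\C$ given for each of a set of \emph{fixed} vertices. A
\emph{realization} is a map $\varphi$ from the vertices to $\C$ which
puts each fixed vertex in its position, and for which
$|\varphi(v)-\varphi(w)|$ is the length of $vw$ whenever $vw$ is an
edge. The realizations form the \emph{configuration space}
$\conf(\ul)$. For a list $W=(w_1,\ldots,w_n)$ of distinct vertices, the
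\emph{semiconfiguration space} is
$$\sconf(\ul,W)=\{\,(\varphi(w_1),\ldots,\varphi(w_n))\mid
\varphi\in\conf(\ul)\,\}\subset\C^n .$$

A subset of $\R^k$ is \emph{semialgebraic} if it is a finite Boolean
combination of sets $\{g>0\}$ with $g$ a polynomial. Sorting points by
the signs of these polynomials, and combining equations into a sum of
squares, we can write any such set as a finite union of sets
\begin{equation}\label{eq:basic}
\{\,f=0,\ g_1>0,\ \ldots,\ g_m>0\,\}.
\end{equation}
The Tarski--Seidenberg theorem \cite{S} says that the image of a
semialgebraic set under a polynomial map is semialgebraic. We identify
$\C^n$ with $\R^{2n}$.

The group $\Euc(2)$ of all isometries of $\C$ acts diagonally on $\C^n$.
Following \cite{K}, call $X\subset\C^n$ \emph{virtually compact} if $X$
is compact, or if $X$ is $\Euc(2)$ invariant and $X/\Euc(2)$ is compact.

\begin{thm}[King]\label{thm:a}
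Let $X\subset\C^n$.
\begin{enumerate}
\item $X$ is a semiconfiguration space of some linkage if and only if,
up to a permutation of the coordinates, it is a finite product of
virtually compact semialgebraic sets.
\item $X$ is a semiconfiguration space of a connected linkage if and
only if it is a virtually compact semialgebraic set.
\item Let $\ul$ have at least one realization. Then $\sconf(\ul,W)$ is
compact if and only if every component of $\ul$ meeting $W$ has a fixed
vertex. If $\ul$ is connected and has no fixed vertex, then
$\sconf(\ul,W)$ is $\Euc(2)$ invariant with compact quotient.
\end{enumerate}
\end{thm}

The hypothesis in (3) is left tacit in \cite{K}. Without a realization,
$\sconf(\ul,W)$ is empty, and so is compact whatever is fixed.

\begin{exmpl}\label{ex:bar}
For $r\ge0$ the set $X_r=\{(z_1,z_2)\mid |z_1-z_2|=r\}$ is one orbit of
$\Euc(2)$. Take four vertices $A,B,C,D$, none fixed, with edges $AB$ and
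$CD$ of length $1$, edges $AC$ and $BD$ of length $r+1$, and an edge
$AD$ of length $r+2$. Equality in the triangle inequality puts $B$ and
$C$ on the segment $AD$, at distances $1$ and $r+1$ from $A$. So they
are $r$ apart. Conversely, if $z_2=z_1+rt$ with $|t|=1$, we may put
$A,B,C,D$ at $z_1-t,\ z_1,\ z_2,\ z_2+t$. Thus the semiconfiguration
space of $(B,C)$ is $X_r$.

We call this linkage a \emph{bar} of length $r$ from $B$ to $C$. Unlike
an edge, a bar may have length zero, and may be attached to any two
distinct vertices of a linkage, even if they are already adjacent.
\end{exmpl}

Theorem \ref{thm:a} will be deduced from the next statement, which also
recovers the count of fixed vertices in \cite{K}: two are enough for a
compact set with a mirror symmetry, and one for a compact set with
$O(2)$ symmetry.

\begin{thm}\label{thm:b}
Every compact semialgebraic set $K\subset\C^n$ equals $\sconf(\ul,W)$
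for a connected linkage $\ul$ with just three fixed vertices, at $0$,
$1$ and $i$. If we keep only the first two of them fixed, only the
first, or none, then the semiconfiguration space becomes respectively
the union of $K$ and its complex conjugate, $O(2)\cdot K$, or
$\Euc(2)\cdot K$.
\end{thm}

\section{Constructing a linkage for a polynomial equation}

The proofs in \cite{KM} and \cite{K} compute a polynomial by composing
pantographs, inversors, straight line motions and a linkage for complex
conjugation. The simplest earlier constructions we know are those of
Abbott \cite{A}, who repairs Kempe's translators and angle adders by
bracing their parallelograms and contraparallelograms, and of Power
\cite{P}, who builds on straight line motions. In all of these, one must
rid each mechanism of its spurious realizations, and check that it stays
in its working range when joined to the others.

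Here there is one mechanism, a grid, whose realizations can be written
down completely. It turns the problem into one about equations in unit
complex numbers, where two short computations finish the job. We have
not seen this use of a grid elsewhere; the older ideas that enter are
credited as they appear. Our linkages are very large, and we do not get
the control over the whole of $\conf(\ul)$ obtained in \cite{KM}.
Neither point matters for Theorem \ref{thm:a}.

\begin{thm}\label{thm:c}
Let $F\colon\C^N\to\R$ be a real polynomial and let $R>0$. Then
$$Y=\{\,z\in\C^N\mid F(z)=0,\ |z_j|\le 2R\text{ for all }j\,\}$$
is a semiconfiguration space of a connected linkage with just three
fixed vertices, which lie at $0$, $1$, $i$ and are joined pairwise by
edges.
\end{thm}

We prove this in four steps.

\subsection{The grid}

Let $\T$ be the unit circle in $\C$. For $a\in\R^d$ and $t\in\T^d$ write
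$a\cdot t=\sum a_jt_j$. Given a finite set $S\subset\R$ containing $-1$,
$0$ and $1$, the \emph{grid} on $S^d$ is the connected linkage with
vertex set $S^d$ in which any two vertices differing in exactly one
coordinate are joined by an edge. The length of the edge is their
distance in $\R^d$, and no vertex is fixed. This is a many dimensional
relative of the rigidified parallelogram of \cite{KM}. For other
frameworks on products of graphs, see \cite{GL}.

\begin{lem}\label{lem:grid}
The realizations of the grid are exactly the maps
$\varphi(a)=c+a\cdot t$ with $c\in\C$ and $t\in\T^d$.
\end{lem}

\begin{proof}
These maps are clearly realizations. Conversely, let $\varphi$ be a
realization. If we vary only the coordinate $a_j$, then $\varphi$
preserves all distances. By equality in the triangle inequality it is
therefore an affine function of $a_j$, with a slope $t_j(a)\in\T$ that
does not depend on $a_j$. Now
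$$t_j(a)=\varphi(a|_{a_j=1})-\varphi(a|_{a_j=0}),$$
so $t_j(a)$ is an affine function of each other coordinate $a_k$. But
$a_k$ takes at least three values, and a line meets $\T$ at most twice.
So $t_j(a)$ does not depend on $a_k$ either. All the slopes are thus
constant, and $\varphi(a)=\varphi(0)+a\cdot t$.
\end{proof}

Call an expression $a\cdot t$ with $a\in\R^d$ a \emph{form}. A
\emph{system} consists of unknowns $t_1,\ldots,t_d\in\T$, the two
equations $t_1=1$ and $t_2=i$, and finitely many equations
$$|a\cdot t|=r,\qquad a\in\R^d\setminus\{0\},\quad r\ge 0 .$$

\begin{lem}\label{lem:system}
For any system and any distinct $b_1,\ldots,b_N\in\R^d$, the set
$$\{\,(b_1\cdot t,\ldots,b_N\cdot t)\mid t\text{ solves the system}\,\}$$
is a semiconfiguration space of a linkage of the kind described in
Theorem \ref{thm:c}.
\end{lem}

\begin{proof}
Take a grid whose vertices include the $b_j$ and all the vectors $a$
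occurring in the equations. Fix the origin and the basis vectors
$e_1,e_2$ at $0,1,i$, and add the edge $e_1e_2$ of length $\sqrt2$. By
Lemma \ref{lem:grid} the realizations are now the maps
$a\mapsto a\cdot t$ with $t_1=1$ and $t_2=i$. For each equation
$|a\cdot t|=r$, attach a bar of length $r$ from the origin to the vertex
$a$. Let $W=(b_1,\ldots,b_N)$.
\end{proof}

From here on we need only build systems. Say that a condition on the
solutions of a system can be \emph{imposed} if we can add unknowns and
equations in such a way that an old solution extends to a new one
exactly when it satisfies the condition. Conditions can be imposed one
after another. Note that every complex constant is given by a form in
$t_1$ and $t_2$. Note also that if $t'$ and $t''$ are new unknowns, the
form $\rho(t'+t'')/2$ ranges over the closed disc of radius $\rho$ about
$0$. We call it a \emph{new variable of radius} $\rho$.

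\subsection{How to invert}

The next relation is that of the Peaucellier inversor. We obtain it from
points on two perpendicular lines, as in Dixon's first mechanism
\cite{D}. Abbott's brace \cite{A} rests on a similar perpendicularity.

\begin{lem}\label{lem:inv}
Let $x$ and $z$ be forms with $|x-z|<5$ on all solutions of a system.
Then the condition $x\overline z=1$ can be imposed.
\end{lem}

\begin{proof}
Take a new variable $y$ of radius $5$ and add the four equations
$$|x-z\pm y|=5,\qquad |x+z\pm y|=\sqrt{29}.$$
The two equations $|q\pm y|=r$ together say that $y\perp q$ and
$|q|^2+|y|^2=r^2$. So our four equations are equivalent to
$$y\perp x,\qquad y\perp z,\qquad |y|^2=25-|x-z|^2,\qquad
|x+z|^2-|x-z|^2=4 .$$
The third of these gives $0<|y|\le5$. Hence some $y$ satisfies the first
three exactly when $x$ and $z$ lie on a common line through $0$, that
is, when $\operatorname{Im}x\overline z=0$. The fourth says that
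$\operatorname{Re}x\overline z=1$.
\end{proof}

\subsection{How to multiply}

Like Kempe \cite{Ke}, we add two angles by way of their bisector. As in
\cite{KM} and \cite{K}, products come from inversions by partial
fractions.

\begin{lem}\label{lem:mult}
Let $u,v,w$ be forms which have modulus $1$ on all solutions of a
system. Then the condition $uv=w$ can be imposed.
\end{lem}

\begin{proof}
Add a new unknown $m\in\T$. Every point of $\T$ has a square root in
$\T$, so it is enough to impose $uv=m^2$ and then, in the same way,
$w\cdot1=m^2$. We use the identity
$$\frac1{m+2u}+\frac1{m+v/2}-\frac1m=\frac{m^2-uv}{m(m+2u)(m+v/2)},$$
whose denominators never vanish since $|u|=|v|=|m|=1$. Take a new
variable $p$ of radius $1$ and impose
$$(m+2u)\,\overline p=1,\qquad (m+v/2)\,\overline{(m-p)}=1 .$$
Lemma \ref{lem:inv} applies because $|m+2u-p|\le4$ and $|v/2+p|\le3/2$.
The first condition says $\overline p=1/(m+2u)$, which does lie in the
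unit disc. As $\overline m=1/m$, the second then says that the left side
of the identity is zero, that is, $uv=m^2$.
\end{proof}

\subsection{Polynomials}

We can now prove Theorem \ref{thm:c}, using Kempe's substitution
\cite{Ke}. Begin with the unknowns $t_1=1$, $t_2=i$ and
$u_1,v_1,\ldots,u_N,v_N$. The forms $z_j=R(u_j+v_j)$ range independently
over the disc of radius $2R$. Since
$\overline z_j=R(u_j^{-1}+v_j^{-1})$, the function $F(z)$ is a Laurent
polynomial in the $u_j$ and $v_j$ with complex coefficients. After
multiplication by a monomial, the condition $F(z)=0$ therefore reads
$$\sum_\alpha r_\alpha\,\omega_\alpha M_\alpha=0,$$
where $r_\alpha>0$ and $\omega_\alpha\in\T$ are constants and the
$M_\alpha$ are distinct monomials in the $u_j$ and $v_j$.

Start from the constant $\omega_\alpha$ and multiply by the factors of
$M_\alpha$ one at a time, each time adding a new unknown and using Lemma
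\ref{lem:mult} to make it equal to the product. This gives a form
$w_\alpha$ which equals $\omega_\alpha M_\alpha$ on all solutions, and
puts no restriction on the $u_j$ and $v_j$. Finally, unless the sum is
empty, add the equation $|\sum r_\alpha w_\alpha|=0$. The values of
$(z_1,\ldots,z_N)$ on the solutions of the resulting system are exactly
the points of $Y$. Lemma \ref{lem:system} completes the proof. \qed

\section{Proofs of Theorems \ref{thm:a} and \ref{thm:b}}

It remains to write a compact semialgebraic set as the projection of a
compact algebraic set. King does this by resolution of singularities.
Kourganoff \cite{Ko} gets it instead from the finiteness theorem for
semialgebraic sets \cite[Theorem 2.7.2]{BCR}, and we take the same
route. So that nothing is left to a citation, the next two lemmas
include the classical argument for the case we need; compare
\cite[\S\S2.6--2.7]{BCR}. The first is a form of the \L ojasiewicz
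inequality.

\begin{lem}\label{lem:loj}
Let $Z\subset[0,\infty)^2$ be a compact semialgebraic set containing no
point $(x,0)$ with $x>0$. Then $x^k\le Cy$ on $Z$ for some integer
$k\ge1$ and some $C>0$.
\end{lem}

\begin{proof}
The product of the nonzero polynomials used to define $Z$ vanishes on
the boundary of $Z$. Write it as $y^eQ(x,y)$ with $Q(x,0)$ not
identically zero, and choose $k\ge1$ and $\varepsilon>0$ so that
$x^k\le|Q(x,0)|$ for $0\le x\le\varepsilon$. Given $(x,y)\in Z$ with
$0<x\le\varepsilon$, let $(x,y_0)$ be the lowest point of $Z$ on the
same vertical line. It is a boundary point and $y_0>0$, so
$Q(x,y_0)=0$. Hence
$$x^k\le|Q(x,0)-Q(x,y_0)|\le My_0\le My,$$
where $M$ bounds $|\partial Q/\partial y|$ on a square $[0,L]^2$
containing $Z$. On the compact set $Z\cap\{x\ge\varepsilon\}$ we have
$y>0$, so $x^k/y$ is bounded there. For $x=0$ there is nothing to prove.
\end{proof}

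\begin{lem}\label{lem:proj}
Let $K\subset\C^n$ be a compact semialgebraic set. Then for some
$N\ge n$ there is a real polynomial $F$ on $\C^N$ whose zero set is
bounded and has image $K$ under projection to the first $n$ coordinates.
\end{lem}

\begin{proof}
Write the complement of $K$ as a finite union of sets $E$ of the form
\eqref{eq:basic}. For one such $E$, put $g=g_1\cdots g_m$ and
$$Z=\{\,(g(z),f(z)^2)\mid z\in K,\ g_1(z)\ge0,\ \ldots,\ g_m(z)\ge0\,\}.$$
This set is compact, and it is semialgebraic by Tarski--Seidenberg. It
has no point $(x,0)$ with $x>0$, because $E$ misses $K$. Take $k$ and
$C$ from Lemma \ref{lem:loj} and put $g_0=g^k-Cf^2$. Then
$$E'=\{\,g_0>0,\ g_1>0,\ \ldots,\ g_m>0\,\}$$
contains $E$ and still misses $K$. So $z\in K$ if and only if $z$ lies
in none of the sets $E'$.

Now $z\notin E'$ if and only if $\prod_{j=0}^m(g_j(z)+|s|^2)=0$ for some
$s\in\C$. Use a separate variable $s$ for each $E$, and let $F$ be the
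sum of the squares of these products. The zero set of $F$ projects onto
$K$. It is bounded, since on it $z\in K$ and each $|s|^2$ is one of the
numbers $-g_j(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
Take $F$ from Lemma \ref{lem:proj}, and apply Theorem \ref{thm:c} with
$R$ so large that $Y$ is the whole zero set of $F$. Letting $W$ be the
first $n$ of the $N$ marked vertices, we get $\sconf(\ul,W)=K$.

Now release some of the three fixed vertices. They are joined pairwise
by edges, so in any realization they still form a triangle congruent to
$(0,1,i)$. The realizations are therefore exactly the maps
$\beta\circ\varphi$, where $\varphi\in\conf(\ul)$ and $\beta\in\Euc(2)$
fixes the positions of the vertices that remain fixed. In the three
cases, these $\beta$ form the group generated by complex conjugation,
the group $O(2)$, and the group $\Euc(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a}]
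Since $\conf(\ul)$ is an algebraic set, $\sconf(\ul,W)$ is semialgebraic
by Tarski--Seidenberg. Suppose that $\ul$ is connected. If it has a
fixed vertex, then $\conf(\ul)$ is closed and bounded, so
$\sconf(\ul,W)$ is compact. If it has none, then $\sconf(\ul,W)$ is
$\Euc(2)$ invariant. Fixing one vertex at $0$ then gives a compact
subset which meets every orbit, so the quotient is compact. In this case
$\sconf(\ul,W)$ has at most one point if $W$ is empty, and is unbounded
if $W$ and $\conf(\ul)$ are both nonempty. This proves (3) for connected
linkages, and the necessity in (2).

For the sufficiency in (2), Theorem \ref{thm:b} deals with compact $X$.
So let $X$ be semialgebraic, noncompact and invariant, with compact
quotient. The map $\delta(z)=(|z_j-z_k|)_{j,k}$ on $\C^n$ is continuous,
and its nonempty fibers are the orbits of $\Euc(2)$. Hence $\delta(X)$
is compact, and $X=\delta^{-1}(\delta(X))$ is closed. The semialgebraic
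set $K=X\cap\{z_n=0\}$ is then closed, and it is bounded because
$|z_j|=|z_j-z_n|$ on $K$. Since $X=\Euc(2)\cdot K$, Theorem \ref{thm:b}
applies again.

Finally, the components of a linkage are realized independently of one
another. So, after reordering $W$, the semiconfiguration space is the
product of those of the components. Thus (2) implies (1). The general
case of (3) follows as well, since a nonempty product is compact exactly
when all its factors are.
\end{proof}

\begin{thebibliography}{BCR}

\bibitem[A]{A} T.~G.~Abbott, \textit{Generalizations of Kempe's
universality theorem}, Master's thesis, MIT (2008).

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \textit{Real
algebraic geometry}, Ergeb.\ Math.\ Grenzgeb.~(3) 36, Springer-Verlag
(1998).

\bibitem[D]{D} A.~C.~Dixon, \textit{On certain deformable frameworks},
Messenger of Math.~29 (1899), 1--21.

\bibitem[GL]{GL} G.~Grasegger and J.~Legersk\'y, \textit{Bracing
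frameworks consisting of parallelograms}, arXiv:2008.11521.

\bibitem[KM]{KM} M.~Kapovich and J.~Millson, \textit{Universality
theorems for configuration spaces of planar linkages}, Topology 41
(2002), 1051--1107.

\bibitem[Ke]{Ke} A.~B.~Kempe, \textit{On a general method of describing
plane curves of the $n$th degree by linkwork}, Proc.\ London Math.\
Soc.~7 (1876), 213--216.

\bibitem[Ki]{K} H.~C.~King, \textit{Semiconfiguration spaces of planar
linkages}, arXiv:math/9810130.

\bibitem[Ko]{Ko} M.~Kourganoff, \textit{Universality theorems for
linkages in homogeneous surfaces}, Geom.\ Dedicata 185 (2016), 35--85;
arXiv:1407.6815.

\bibitem[P]{P} S.~C.~Power, \textit{Elementary proofs of Kempe
universality}, arXiv:1511.09002.

\bibitem[S]{S} A.~Seidenberg, \textit{A new decision method for
elementary algebra}, Annals of Math.~60 (1954), 365--374.

\end{thebibliography}
\end{document}
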